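\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oG}{\overline{G}}

\title{Classification of Feynman graphs with reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convergence of a Feynman integral is governed by a lattice polytope, a weighted Minkowski sum of the Newton polytopes of the two Symanzik polynomials. De la Cruz, Novichkov and Vanhove investigated when this polytope is reflexive, for two families of graphs and by a computer search up to ten edges. We determine all reflexive cases for generic momenta at the vertices, with any number of loops and any set of massive edges. We also characterize the cases with exactly one interior lattice point, and we classify the graphs whose Lee--Pomeransky polytope is Gorenstein.
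\end{abstract}

\maketitle

\section{Notation and basic notions}

\subsection{Reflexive and Gorenstein polytopes}

Let $P$ be a lattice polytope of positive dimension. Interior points and lattice distances are taken in the affine hull of $P$. We call $P$ \emph{Fano} if it has exactly one interior lattice point. It is \emph{reflexive} if some interior lattice point has lattice distance one from all facets, and \emph{Gorenstein} if a positive integral multiple of it is reflexive. Reflexive polytopes are Fano. A single point is not counted as reflexive or Fano.

For a finite set $E$, a subset $\gamma\subseteq E$ and $y\in\R^E$ we put $y(\gamma):=\sum_{e\in\gamma}y_e$. The indicator vector of $\gamma$ is $\one_\gamma$.

\subsection{Feynman graphs}

Our graphs may have parallel edges but no self-loops. A graph is \emph{nonseparable} if it is connected, has an edge, and has no cut vertex. A \emph{Feynman graph} is a nonseparable graph $G=(V,E)$ with $n$ vertices and $N\ge2$ edges, in which each edge is declared to be \emph{massive} or \emph{massless}. Nonseparability is the customary assumption, since Feynman integrals factor at cut vertices.

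We view $\gamma\subseteq E$ as a subgraph with vertex set $V(\gamma)$. Its \emph{rank} $r(\gamma)$ is the size of a maximal forest in $\gamma$, and its \emph{loop number} is $h(\gamma):=|\gamma|-r(\gamma)$.

Let $\oG$ be the simple graph underlying $G$. To avoid confusion, the edges of $\oG$ are called \emph{sides}. The edges of $G$ over a given side form a \emph{bundle}. A Feynman graph with two vertices is a \emph{sunset graph}.

\subsection{Symanzik polynomials and their polytopes}

The Symanzik polynomials of $G$ are
\[
\U=\sum_{T}\prod_{e\notin T}x_e,\qquad
\F=\sum_{T'}s_{T'}\prod_{e\notin T'}x_e\;+\;\U\sum_{e\text{ massive}}m_e^2\,x_e .
\]
Here $T$ runs over the spanning trees, $T'$ runs over the spanning forests with two components, and $s_{T'}$ is the square of the momentum flowing between these components. We assume throughout that the kinematics is \emph{generic} in the following sense: a generic external momentum enters at every vertex, so that all $s_{T'}$ are non-zero and no terms of $\F$ cancel.

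For integers $a\ge0$ and $b\ge1$ we define
\[
P_{a,b}(G):=a\Newt(\U)+b\Newt(\F)\subset\R^E,\qquad \kappa:=a+b .
\]
This polytope lies in the hyperplane $\nu(E)=\kappa h(E)+b$. By Lemma~\ref{lem:facets} below it has dimension $N-1$, with one exception: for a massless sunset graph and $a=0$ it is a point. \emph{This degenerate case is excluded from now on.}

\section{The main results}

\subsection{Reflexive polytopes from Feynman graphs}

Up to Gamma factors, the Feynman integral of $G$ with propagator exponents $\nu\in\Z^E$ in spacetime dimension $D=2\kappa$ is the projective integral
\[
\int_{x>0}\frac{x^\nu}{\U^a\,\F^b}\,\frac{dx}{x},\qquad\text{where } b=\nu(E)-\kappa h(E).
\]
For positive coefficients it converges precisely when $\nu$ is an interior point of $P_{a,b}(G)$, see \cite{BFP14,Bor23}. De la Cruz, Novichkov and Vanhove \cite{CNV25} took up the problem of classifying the graphs for which this polytope is reflexive or Fano. Their motivation is that in the reflexive case Batyrev's construction \cite{Bat94} links the integral to periods of Calabi--Yau varieties. They treated one-loop graphs and sunset graphs by means of Ehrhart polynomials, searched through graphs with at most ten edges, and observed that such cases are rare.

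The analogous question for $b=0$ involves neither masses nor momenta. It asks which graphic matroids have a Gorenstein base polytope, and it was answered in \cite{HLMMV21} for simple graphs, in \cite{Koe20} for multigraphs and in \cite{LM23} for all matroids. We give the answer for $b\ge1$. Two definitions are needed to state it.

\begin{defn}
Let $\kappa\ge2$. A \emph{$(\kappa+1)$-gonal tree} is a simple graph obtained from a single side by applying the following step finitely often, possibly not at all: join the two ends of an existing side by a new path of length $\kappa$. Each step creates a \emph{polygon} with $\kappa+1$ sides. By induction, the polygons are exactly the induced cycles. A side is \emph{shared} if it lies in at least two polygons. For $\kappa=1$ we allow only the graph with a single side.
\end{defn}

For $\kappa=2$ these graphs are known as \emph{$2$-trees}.

\begin{defn}
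A bundle is \emph{plain} if it consists either of one massive edge or of $\kappa-1$ massless edges.
\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be a Feynman graph, $a\ge0$, $b\ge1$ and $\kappa=a+b$. Then $P_{a,b}(G)$ is reflexive if and only if one of the following holds.
\begin{enumerate}
\item $b=1$, and $\oG$ is a $(\kappa+1)$-gonal tree. Every bundle has exactly $\kappa-1$ massless edges and any number of massive edges, or it is a single massive edge over a side that is not shared.
\item $b\ge2$, $\oG$ is a cycle of length $\kappa+b$, and all bundles are plain.
\item $b\ge2$, and $G$ is a sunset graph that consists either of $a$ massless edges, or of $\kappa-1$ massless edges and one massive edge.
\item $a=0$, $\oG$ is a triangle, and
\begin{enumerate}
\item $G$ has $\kappa$ edges, all of them massless; or
\item two bundles consist of $\kappa-1$ massless edges each, and the third is a single massive edge; or
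\item $\kappa=2$, and $G$ is a triangle of three massless edges together with one massive edge.
\end{enumerate}
\item $a=0$, all bundles are plain, and
\begin{enumerate}
\item $\kappa=2$, and $\oG$ is a triangle with a path of length $3$ attached to two of its vertices; or
\item $\kappa=2$, and $\oG$ is $K_4$ with one side replaced by a path of length $3$; or
\item $\kappa=3$, and $\oG$ is a $4$-cycle with a path of length $5$ attached to two opposite vertices; or
\item $\kappa=2$ and $\oG=K_{2,3}$.
\end{enumerate}
In {\rm(a)--(c)} massive edges occur at most on the named path. In {\rm(d)} all edges are massless.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{sec:proofs}. If all edges are massive, the list becomes very short. The two families studied in \cite{CNV25} then account for all reflexive cases, at every loop order.

\begin{cor}\label{cor:massive}
Let all edges of $G$ be massive. Then $P_{a,b}(G)$ is reflexive if and only if $G$ is a cycle of length $a+2b$, or $G$ is a sunset graph and $(a,b)=(0,1)$.
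\end{cor}

\begin{ex}
Suppose that the edges are all massive or all massless, and let $\Delta_d$ be the standard $d$-simplex. For $N=3$ the theorem yields two reflexive polygons, namely $3\Delta_2$ and the hexagon. For $N=4$ it yields three polytopes: $4\Delta_3$, the cuboctahedron of the massive sunset graph, and the octahedron of the massless $4$-cycle. These are the numbers reported in \cite{CNV25}.
\end{ex}

\begin{rem}
If all edges are massive, then $\Newt(\F)$ is the sum of $\Newt(\U)$ and a standard simplex, no matter at which vertices momenta enter. So Corollary~\ref{cor:massive} also covers graphs in which some vertices carry no external momentum. If massless edges are present, such vertices can make $\Newt(\F)$ smaller, and so can on-shell conditions. These non-generic situations are not treated here.
\end{rem}

\subsection{Gorenstein Lee--Pomeransky polytopes}

The polytope $\Newt(\U+\F)$ comes from the integral representation of Lee and Pomeransky \cite{LP13} and underlies the GKZ system of $G$. Normality and the Cohen--Macaulay property of the associated semigroup ring were studied in \cite{TH23,Wal22}. Theorem~\ref{thm:main} decides when this polytope is Gorenstein. The link is the following case of a result of Nill \cite[Proposition~3.1]{Nil24}.

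\begin{prop}\label{prop:cayley}
Let $P_1,P_2\subset\R^d$ be lattice polytopes whose sum has dimension $d$. The Cayley polytope $\conv(P_1\times\{0\},P_2\times\{1\})$ is Gorenstein if and only if $aP_1+bP_2$ is reflexive for some integers $a,b\ge1$, where $a=1$ if $\dim P_2=d$, and $b=1$ if $\dim P_1=d$.
\end{prop}

\begin{cor}
The polytope $\Newt(\U+\F)$ is Gorenstein if and only if $G$ is a massless sunset graph, or $\oG$ is a $2$-tree and every bundle has exactly one massless edge or is a single massive edge over a side that is not shared.
\end{cor}

\begin{proof}
The polynomials $\U$ and $\F$ are homogeneous of consecutive degrees, so $\Newt(\U+\F)$ is the Cayley polytope of their Newton polytopes. As $G$ is nonseparable, $\Newt(\U)$ has dimension $N-1$. For a massless sunset graph $\Newt(\F)$ is a point, and Proposition~\ref{prop:cayley} applies with $(a,b)=(N,1)$. For all other graphs $\Newt(\F)=P_{0,1}(G)$ has dimension $N-1$ as well. The condition is then that $P_{1,1}(G)$ is reflexive, which is case (1) of Theorem~\ref{thm:main} with $\kappa=2$.
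\end{proof}

\subsection{Fano polytopes from Feynman graphs}

For $\nu\in\R^E$ and $\gamma\subseteq E$ let
\[
\omega(\gamma):=\nu(\gamma)-\kappa h(\gamma)
\]
be the usual degree of convergence. By Lemma~\ref{lem:ineq} below, the interior lattice points of $P_{a,b}(G)$ are the $\nu\in\Z^E$ with
\begin{equation}\label{eq:interior}
\omega(E)=b,\qquad \omega(\gamma)\ge1\ \text{ for all }\gamma\neq\emptyset,\qquad \nu_e\le\kappa-1\ \text{ for all massless } e.
\end{equation}
Given such a point, we call $\gamma$ \emph{tight} if $\omega(\gamma)=1$.

\begin{prop}\label{prop:fano}
Let $\nu$ be an interior lattice point of $P_{a,b}(G)$, and let $H$ be the set of massless edges with $\nu_e=\kappa-1$. Then $P_{a,b}(G)$ is Fano if and only if every edge $f$ with $H\cup\{f\}\neq E$ lies in a tight subset of $H\cup\{f\}$.
\end{prop}

The proof closes Section~\ref{sec:proofs}. Recall that a \emph{Laman graph} has $2n-3$ edges and satisfies $|\gamma|\le2|V(\gamma)|-3$ for all $\gamma\ne\emptyset$. These are the generically minimally rigid graphs in the plane \cite{Lam70}.

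\begin{cor}\label{cor:fano}\leavevmode
\begin{enumerate}
\item Let all edges be massive. Then $P_{a,b}(G)$ is Fano if and only if $N=\kappa h(E)+b$ and $|\gamma|>\kappa h(\gamma)$ for all $\gamma\neq\emptyset$.
\item Let all edges be massless. Then $P_{1,1}(G)$ is Fano if and only if $G$ is a Laman graph, and it is reflexive if and only if $G$ is a $2$-tree.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the set $H$ is empty. So the criterion says that every single edge is tight, that is, $\nu=\one_E$. Now use \eqref{eq:interior}. In (2) we have $\kappa=2$, so \eqref{eq:interior} forces $\nu=\one_E$. It then says that $N=2n-3$ and $|\gamma|\le 2r(\gamma)-1$ for $\gamma\ne\emptyset$, which is Laman's condition. The last claim is part of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
For large graphs the Fano property is therefore much more common than reflexivity. Starting from an edge and repeatedly joining a new vertex to any two old ones gives $\prod_{k=2}^{n-1}\binom k2$ labelled Laman graphs. They fall into at least $(n-2)!/(n2^{n-2})$ isomorphism classes. In contrast, $2$-trees are planar, so their number grows only exponentially.
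\end{rem}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:fano}}\label{sec:proofs}

As in the work on the case $b=0$ \cite{HLMMV21,Koe20,LM23}, we turn reflexivity into one linear equation per facet and then build up the graph by adding paths. It is convenient to use the coordinates $y_e:=\kappa-\nu_e$. We put
\[
\Pi:=\kappa\one_E-P_{a,b}(G),\qquad\text{and note that}\qquad \omega(\gamma)=\kappa r(\gamma)-y(\gamma).
\]
The first lemma is a form of the known description of $\Newt(\U)$ and $\Newt(\F)$ as generalized permutohedra \cite{Sch18,Bor23}. We include the short argument.

\begin{lem}\label{lem:ineq}
The polytope $\Pi$ is the set of all $y\in\R^E$ such that $\omega(E)=b$, $\omega(\gamma)\ge0$ for all $\gamma\subseteq E$, and $y_e\ge0$ for all massless $e$.
\end{lem}

\begin{proof}
By definition, $\Pi$ is the convex hull of the points $a\one_{T_1}+b(\one_{T_2}-\one_e)$, where $T_1,T_2$ are spanning trees and $e$ is massive or lies in $T_2$. These points satisfy the stated conditions.

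Conversely, let $y$ satisfy the conditions, and let $c\in\R^E$. Number the edges $e_1,\dots,e_N$ by weakly decreasing value of $c$, and put $\gamma_i:=\{e_1,\dots,e_i\}$. The greedy algorithm gives a spanning tree $T$ with $|T\cap\gamma_i|=r(\gamma_i)$ for all $i$. Let $j$ be minimal such that $\gamma_j$ contains $T$ and all massive edges. Then $y^*:=\kappa\one_T-b\one_{e_j}$ lies in $\Pi$. For $i<j$ we have $y(\gamma_i)\le\kappa r(\gamma_i)=y^*(\gamma_i)$. For $i\ge j$ all edges outside $\gamma_i$ are massless, so $y(\gamma_i)\le y(E)=y^*(\gamma_i)$, with equality for $i=N$. Summation by parts gives $\langle c,y\rangle\le\langle c,y^*\rangle$. As $c$ was arbitrary, $y\in\Pi$.
\end{proof}

\begin{defn}
A nonseparable subgraph $\gamma$ is \emph{closed} if it contains every massless edge with both ends in $V(\gamma)$. A closed subgraph is \emph{exceptional} if $a=0$, $|V(\gamma)|=n-1$, and all edges outside $\gamma$ are massless. It is \emph{essential} if it is neither exceptional nor equal to $E$.
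\end{defn}

Thus an exceptional subgraph has the form $G-v$, where $v$ meets only massless edges. A closed subgraph that omits a massive edge is always essential.

\begin{lem}\label{lem:facets}
The polytope $\Pi$ has dimension $N-1$. Its facets are given by the inequalities $y_e\ge0$ for massless $e$ and $\omega(\gamma)\ge0$ for essential $\gamma$.
\end{lem}

\begin{proof}
We first check that, in the hyperplane $\omega(E)=b$, these inequalities imply $\omega(\gamma)\ge0$ for all $\gamma$. If $\gamma$ is exceptional, then $y(\gamma)\le y(E)=\kappa(n-2)=\kappa r(\gamma)$. Hence $\omega\ge0$ on all closed subgraphs. Given any $\gamma$, add to it all massless edges whose ends are connected in $\gamma$. This does not increase $\omega$. The blocks of the resulting subgraph are closed, and $\omega$ is additive over blocks.

It remains to find, for each listed inequality, a point of $\Pi$ at which it is the only listed inequality that holds with equality. This also proves the claim on the dimension, as the list is not empty.

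Let $e$ be massless. Let $\beta$ be the average of the vectors $\one_T$ over the spanning trees avoiding $e$. As $G-e$ is connected, $\beta_f>0$ for all $f\ne e$. Put $t:=\kappa-b/(n-1)$, so that $0\le t<\kappa$. If $t>0$, then $t\beta$ is a point as required. If $t=0$, then $n=2$ and $a=0$, so there is a massive edge. In this case we set $y_e=0$, give the other massless edges small positive values, and give the massive edges small values such that $y(E)=0$.

Let $\gamma$ be essential. Let $\beta$ be the average of the vectors $\one_T$ over the spanning trees with $|T\cap\gamma|=r(\gamma)$. Since $\gamma$ is closed, $\beta_e>0$ for all massless $e$. Since $\gamma$ is nonseparable, $\beta(\gamma')<r(\gamma')$ for $\emptyset\ne\gamma'\subsetneq\gamma$. We choose $z\in\R^E$ with $z(E)=b$ that is zero on $\gamma$, is positive outside $\gamma$, and satisfies $z_e<\kappa\beta_e$ for all massless $e$. This is clearly possible if some edge outside $\gamma$ is massive. Otherwise $V(\gamma)\neq V$, and what we need is
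\[
b<\kappa\beta(E\setminus\gamma)=\kappa\,(n-|V(\gamma)|).
\]
This holds because $\gamma$ is not exceptional. Now $y:=\kappa\beta-z$ is positive on the massless edges, and $\gamma$ is the only non-empty set on which $\omega$ vanishes.
\end{proof}

For $\emptyset\ne\gamma\subsetneq E$ the functional $y(\gamma)$ is primitive on the lattice points of the hyperplane $\omega(E)=b$. Consequently, $P_{a,b}(G)$ is reflexive if and only if there is $y\in\Z^E$ with
\begin{equation}\label{eq:refl}
\omega(E)=b,\qquad y_e=1\ \text{ for all massless } e,\qquad \omega(\gamma)=1\ \text{ for all essential }\gamma.
\end{equation}

\begin{lem}\label{lem:suff}
In each case of Theorem~\ref{thm:main} the system \eqref{eq:refl} has an integral solution.
\end{lem}

\begin{proof}
We always put $y_e=1$ on massless edges. In the cases (1), (2) and (5) we put $y_e=\kappa-1$ on each massive edge that forms a bundle by itself, and $y_e=0$ on the other massive edges. If $\gamma$ is closed and its underlying simple graph $S$ has $p$ vertices and $q$ sides, then each side of $S$ contributes $\kappa-1$ to $y(\gamma)$. Therefore
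\begin{equation}\label{eq:count}
\omega(\gamma)=\kappa(p-1)-(\kappa-1)q .
\end{equation}

\emph{Case (1).} Here $S$ is nonseparable and contains every shared side whose ends lie in $S$. We show by induction on the number of polygons of $\oG$ that the right hand side of \eqref{eq:count} is $1$ for every such $S$. This is clear if $S$ is a single side. Otherwise, let $Q$ be the last path attached in the construction of $\oG$. If $S$ avoids the inner vertices of $Q$, induction applies. If not, then $S$ contains $Q$. It also contains the side joining the ends of $Q$: either this side is shared, or $\oG$ is a single polygon and $S=\oG$. Deleting the inner vertices of $Q$ from $S$ therefore leaves a nonseparable graph to which induction applies. We have removed $\kappa-1$ vertices and $\kappa$ sides, which does not change \eqref{eq:count}. Thus $\omega=1$ on all closed subgraphs, including $E$.

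\emph{Case (2).} The essential subgraphs are the bundles, and $\omega(E)=n-\kappa=b$.

\emph{Case (3).} If all edges are massless, then $\omega(E)=\kappa-a=b$ and there is no essential subgraph. Otherwise we give the massive edge the value $1-b$. The only essential subgraph is the set of massless edges, and it has $\omega=1$.

\emph{Case (4).} The equation $\omega(E)=b$ reads $y(E)=\kappa$. In (a) there is no essential subgraph. In (b) we give the massive edge the value $2-\kappa$; the essential subgraphs are the two massless bundles. In (c) we give the massive edge the value $-1$; the essential subgraphs are the three massless edges and their union. Each time \eqref{eq:refl} holds.

\emph{Case (5).} For $\oG$ itself, $(p,q)$ equals $(5,6)$, $(6,8)$, $(8,9)$ and $(5,6)$, respectively. So \eqref{eq:count} gives $\omega(E)=\kappa=b$. In (a)--(c), the part of $\oG$ off the named path is a $(\kappa+1)$-gonal tree. Its closed subgraphs have $\omega=1$ by Case (1), and so do the bundles on the path. Any other closed subgraph contains the whole path. It then equals $E$, or it omits exactly one vertex off the path and is exceptional. In (d) the closed subgraphs other than $E$ are the edges and the $4$-cycles, and the latter are exceptional.
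\end{proof}

We turn to the converse.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:suff} it remains to show that $G$ is on the list if \eqref{eq:refl} has an integral solution $y$. As $y$ is an interior lattice point and $b\ge1$, we have $\omega(\gamma)\ge1$ for all $\gamma\ne\emptyset$. We will also use the following consequence of \eqref{eq:refl}:
\begin{equation}\label{eq:delete}
\text{if $f$ is massive and $G-f$ is nonseparable and closed, then } y_f=1-b .
\end{equation}
Indeed, $G-f$ is then essential, and $\omega(E\setminus\{f\})=b+y_f$. Note that closedness is automatic here.

\smallskip
\emph{Step 1: $n=2$.} Here $y(E)=\kappa-b$. If all edges are massless, then $N=a$, and we are in case (1) or (3). If all edges are massive, then each edge is essential, so $N(\kappa-1)=\kappa-b$. This forces $\kappa=b=1$, which is case (1). Suppose that both kinds of edges occur. The massless edges form an essential subgraph, so there are $\kappa-1$ of them. With one massive edge we are in case (1) or (3). With at least two, the massless edges together with any one massive edge $f$ form an essential subgraph. Hence $y_f=0$ for all massive $f$. So $b=1$, and we are in case (1).

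\smallskip
\emph{Step 2: $n=3$ and $a=0$.} Here $y(E)=\kappa$. If all three bundles were essential, we would get $3(\kappa-1)=\kappa$, which is impossible. So some bundle $Z$ is exceptional, and the other two are massless. If $Z$ is massless too, then $N=\kappa$, which is case (4a). Otherwise the other two bundles are essential. They have $\kappa-1$ edges each, and $y(Z)=2-\kappa$. If $|Z|=1$, this is case (4b).

Let $|Z|\ge2$, and let $f\in Z$ be massive. Then $y_f=1-\kappa$ by \eqref{eq:delete}, and $y(Z\setminus\{f\})=\kappa-1$ as $Z\setminus\{f\}$ is essential. Hence $y(Z)=0$ and $\kappa=2$. The massive edges of $Z$ have value $-1$, so $Z$ has equally many massive and massless edges. Its massless edges form an essential subgraph, so there is only one. This is case (4c).

\smallskip
\emph{Step 3: the bundles in the remaining cases.} From now on let $n\ge4$, or $n=3$ and $a\ge1$. Then every non-empty subset of a bundle $Z$ that contains all massless edges of $Z$ is essential. In particular $y(Z)=\kappa-1$. For $\kappa=1$ this would give $b=\omega(E)=n-1>\kappa$, so $\kappa\ge2$. If $Z$ has no massless edge, then each of its edges has value $\kappa-1$, so $|Z|=1$. Otherwise $Z$ has exactly $\kappa-1$ massless edges, and its massive edges have value $0$. By \eqref{eq:delete}, all bundles are plain if $b\ge2$.

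It also follows that \eqref{eq:count} holds for all connected induced subgraphs of $G$. For $W\subseteq V$ we write $\omega(W)$ for the value of $\omega$ on the subgraph induced by $W$. An induced cycle of $\oG$ of length $\ell$ has $\omega=\ell-\kappa$. If $\oG$ is a cycle, then $n=\kappa+b$, and we are in case (1) or (2). So let us assume that $\oG$ is not a cycle. Then \eqref{eq:refl} shows:
\begin{equation}\label{eq:cycles}
\text{every induced cycle of $\oG$ has length $\kappa+1$ or induces an exceptional subgraph of $G$.}
\end{equation}

\smallskip
\emph{Step 4: all induced cycles have length $\kappa+1$.} Let $W\subsetneq V$ induce a $(\kappa+1)$-gonal tree in $\oG$, for instance a single side. Then $\omega(W)=1$ by \eqref{eq:count}. As $\oG$ is nonseparable, there is a path of length at least two with distinct ends in $W$ and all inner vertices outside $W$. Let $Q$ be a shortest such path, let $\lambda$ be its length, and put $W':=W\cup V(Q)$.

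If $\lambda=2$ and the inner vertex of $Q$ had $k\ge3$ neighbours in $W$, we would get the contradiction
\[
\omega(W')=1+\kappa-k(\kappa-1)\le4-2\kappa\le0 .
\]
If $\lambda\ge3$, then a side outside $Q$ from an inner vertex of $Q$ to a vertex of $W'$ would give a shorter path. In both cases, therefore, $\oG[W']=\oG[W]\cup Q$. Hence $1\le\omega(W')=1+\lambda-\kappa$, that is, $\lambda\ge\kappa$.

Together with a shortest path in $\oG[W]$ between its ends, $Q$ forms an induced cycle. This cycle has length $\kappa+1$. So $\lambda=\kappa$, the ends of $Q$ are adjacent, and $W'$ again induces a $(\kappa+1)$-gonal tree. By induction, $\oG$ is a $(\kappa+1)$-gonal tree and $b=\omega(V)=1$.

Suppose that the bundle over a shared side is a single massive edge $f$. Two polygons have at most two vertices in common, so the ends of $f$ are joined by two internally disjoint paths in $G-f$. Hence $G-f$ is nonseparable. Now \eqref{eq:delete} gives $y_f=0$, whereas $y_f=\kappa-1\ge1$. So there is no such bundle, and we are in case (1).

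\smallskip
\emph{Step 5: some induced cycle $C$ has length $\ell\neq\kappa+1$.} By \eqref{eq:cycles} we have $a=0$ and $C=\oG-v$ for a vertex $v$. As $b=\kappa\ge2$, all bundles are plain. Let $k\ge2$ be the number of neighbours of $v$. The equation $\omega(V)=\kappa$ becomes
\[
\ell=\kappa+k(\kappa-1)\ge4 .
\]
The neighbours of $v$ cut $C$ into $k$ arcs. An arc of length $\lambda$ forms a cycle of length $\lambda+2$ with $v$, and this cycle is induced unless $\lambda=\ell-1$. By \eqref{eq:cycles}, each arc thus has length $\kappa-1$, $\ell-2$ or $\ell-1$. The lengths add up to $\ell>k(\kappa-1)$. So one arc has length $\ell-1$ or $\ell-2$, and the others have total length $1$ or $2$. There are three possibilities for these other arcs.
\begin{itemize}
\item There is one arc, of length $1$. Then $\kappa=2$, $k=2$ and $\ell=4$, which gives the graph in (5a).
\item There are two arcs, of length $1$. Then $\kappa=2$, $k=3$ and $\ell=5$, which gives the graph in (5b).
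\item There is one arc, of length $2$. Then $k=2$. Either $\kappa=3$ and $\ell=7$, or $\ell=4$ and $\kappa=2$. This gives the graphs in (5c) and (5d).
\end{itemize}
By \eqref{eq:cycles}, every vertex whose deletion leaves a cycle of length $\ell$ meets only massless edges. In (5b), (5c) and (5d) this is the stated condition on the masses. In (5a) it remains to consider the edge $f$ joining the two ends of the path. Here $G-f$ is a cycle and $y_f=1\neq1-b$, so $f$ is massless by \eqref{eq:delete}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fano}]
We use the coordinates $y=\kappa\one_E-\nu$, so $H$ is the set of massless edges with $y_e=1$. The function $\omega$ is submodular, since $r$ is, and $\omega\ge1$ on non-empty sets. Hence a non-empty intersection of tight sets is tight.

Suppose that $y$ is the only interior lattice point of $\Pi$. Let $f$ be an edge, and let $e\notin H\cup\{f\}$. The point $y+\one_f-\one_e$ is still at least $1$ on all massless edges, but it is not an interior point. By \eqref{eq:interior} there is a tight set that contains $f$ and not $e$. Intersecting these sets over all $e\notin H\cup\{f\}$ gives a tight subset of $H\cup\{f\}$ containing $f$.

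Conversely, assume the stated condition, and let $y'\neq y$ be another interior lattice point. Note that $y'\ge y$ on $H$. As $y'(E)=y(E)$, there is an edge $f$ with $y'_f>y_f$. Then $y'(\gamma)>y(\gamma)$ whenever $f\in\gamma\subseteq H\cup\{f\}$. In particular $H\cup\{f\}\ne E$, so we may choose such a $\gamma$ that is tight for $y$. This gives $y'(\gamma)\ge\kappa r(\gamma)$, contradicting \eqref{eq:interior}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bat94}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994).

\bibitem{BFP14}
C.~Berkesch, J.~Forsg{\aa}rd and M.~Passare, \emph{Euler--Mellin integrals and $A$-hypergeometric functions}, Michigan Math. J. 63 (2014).

\bibitem{Bor23}
M.~Borinsky, \emph{Tropical Monte Carlo quadrature for Feynman integrals}, Ann. Inst. Henri Poincar\'e D 10 (2023).

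\bibitem{CNV25}
L.~de la Cruz, P.~P. Novichkov and P.~Vanhove, \emph{Fano and reflexive polytopes from Feynman integrals}, arXiv preprint (2025).

\bibitem{HLMMV21}
T.~Hibi, M.~Laso\'n, K.~Matsuda, M.~Micha{\l}ek and M.~Vodi\v{c}ka, \emph{Gorenstein graphic matroids}, Israel J. Math. 243 (2021).

\bibitem{Koe20}
M.~K\"olbl, \emph{Gorenstein graphic matroids from multigraphs}, Ann. Comb. 24 (2020).

\bibitem{Lam70}
G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. 4 (1970).

\bibitem{LM23}
M.~Laso\'n and M.~Micha{\l}ek, \emph{Gorenstein matroids}, Int. Math. Res. Not. (2023).

\bibitem{LP13}
R.~N. Lee and A.~A. Pomeransky, \emph{Critical points and number of master integrals}, J. High Energy Phys. (2013).

\bibitem{Nil24}
B.~Nill, \emph{Proof of a conjecture of Batyrev and Juny on Gorenstein polytopes}, Discrete Comput. Geom. (2024).

\bibitem{Sch18}
K.~Schultka, \emph{Toric geometry and regularization of Feynman integrals}, arXiv:1806.01086.

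\bibitem{TH23}
F.~Tellander and M.~Helmer, \emph{Cohen--Macaulay property of Feynman integrals}, Comm. Math. Phys. 399 (2023).

\bibitem{Wal22}
U.~Walther, \emph{On Feynman graphs, matroids, and GKZ-systems}, Lett. Math. Phys. 112 (2022).

\end{thebibliography}

\end{document}
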